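\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.2cm,bottom=3.6cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sY}{\mathsf{Y}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mir}{Mir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

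\title[On algebraic nodal curves of entire harmonic functions]{On algebraic nodal curves of entire harmonic functions and applications to uniqueness sets and conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine all real algebraic curves on which a nontrivial function, harmonic in the whole plane, can vanish. The problem goes back to Flatto, Newman and Shapiro, who solved it for conics in 1966. We solve it in every degree, allowing singular and reducible curves and assuming nothing about the growth of the function. A single example turns out to be universal: a curve has this property if and only if $\im\cosh(\pi\sqrt{p(z)})$ vanishes on it for some nonconstant polynomial $p$. More generally, we describe all transcendental meromorphic functions that are real on an algebraic curve. Each is a polynomial followed by a function that is symmetric under a discrete group of motions of the plane or the cylinder. The proof takes the method of repeated reflections in intersecting nodal lines to the point at infinity, where all branches of the curve meet. The reflections generate a virtually abelian group, and Trofimov's theorem on graphs of polynomial growth turns this local fact into a global algebraic structure. We give applications to uniqueness sets for harmonic functions and to the continuation of conformal maps.
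\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

Every sufficiently short regular analytic arc is a nodal arc of a function that is harmonic near it. If the function has to be harmonic in all of $\R^2$, strong restrictions appear. Flatto, Newman and Shapiro \cite{FNS} asked which curves lie in the zero set of a nontrivial entire harmonic function, and answered the question for conics. An ellipse is excluded by the maximum principle. A parabola is allowed, although no nonzero harmonic polynomial vanishes on it. Flatto \cite{Fla} went on to treat the graphs of polynomials of higher degree. The question is the uniqueness half of the Dirichlet problem in the class of entire functions. For the existence half we refer to \cite{KS,KL} and, for parabolas, to \cite{RA}.

In the coordinates $z=x+\ii y$, $w=x-\ii y$, the problem is to solve an equation $a(z)=b(w)$ on a complex curve. For polynomials $a$ and $b$ this belongs to the theory of curves with separated variables \cite{FM}. Additive separation also underlies the complex lightning bolts of \cite{Lun} and the recent proof of the planar Khavinson--Shapiro conjecture on polynomial solutions by Shao and Zhan \cite{SZ}. For transcendental $a$ and $b$, the closest earlier work that we know is that of Lysenko \cite{Lys}. He solved $f(p(z))=g(q(z))$ in meromorphic functions $f,g$ when $p,q$ are polynomials or generalized polynomials, by studying a group of germs at infinity. In the present language, this concerns curves with a single place at infinity. To our knowledge, no classification was known for general algebraic curves.

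\subsection{Motivation and discussion of our main findings}

We identify $\R^2$ with $\C$ and begin by fixing the class of curves.

\begin{definition}\label{def:curve}
A set $\Gamma=\{P=0\}\subset\R^2$ is an \emph{algebraic curve} if $P\in\R[x,y]$ is a nonconstant product of distinct irreducible polynomials, each of which vanishes on an arc. It is \emph{irreducible} if $P$ is, and its degree is $\deg P$. We call $\Gamma$ a \emph{harmonic curve} if some function $u\not\equiv0$, harmonic in $\R^2$, vanishes on $\Gamma$. A meromorphic function $a$ is \emph{real on} $\Gamma$ if $a(\Gamma)\subset\R\cup\{\infty\}$.
\end{definition}

Our starting point is the work of Cao, Diao, Liu and Zou \cite{CDLZ} on Laplacian eigenfunctions with two intersecting nodal lines. They reflect the lines in each other repeatedly. If the angle is an irrational multiple of $\pi$, the images are dense and the eigenfunction is zero. A nontrivial eigenfunction therefore forces the reflections to generate a finite dihedral group, and this group controls the vanishing order. They use the result in inverse scattering. We use the principle behind it: \emph{the reflections in the nodal curves through one point must generate a small group}.

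The branches of an algebraic curve need not meet in the plane, but after complexification they all meet at infinity. Consider the functions
\begin{equation}\label{eq:examples}
\im z^n,\qquad \im e^{\pi z},\qquad \im\cosh(\pi\sqrt z).
\end{equation}
The first vanishes on $n$ lines which cross at rational angles, and the group is dihedral. The second vanishes on the lines $\im z\in\Z$. These are tangent at infinity, and the group is infinite. The third is entire because $\cosh$ is even. Its zero set is
\begin{equation}\label{eq:P}
\cP=\R\cup\bigcup_{n=1}^\infty\Big\{x+\ii y;\ x=\frac{y^2}{4n^2}-n^2\Big\}
=\{t^2;\ \im t\in\Z\ \text{ or }\ \re t=0\},
\end{equation}
a family of confocal parabolas together with their axis. We shall prove that every harmonic algebraic curve is contained in a polynomial preimage of $\cP$.

Two difficulties arise that are absent for straight lines. First, the reflections are nonlinear germs, and the angles between the branches do not determine their group. We use Fatou coordinates to show that the group is virtually abelian. This local step is in the spirit of \cite{Lys}, and its limiting device is due to Shcherbakov \cite{Shc} and Nakai \cite{Nak}. Second, a normal form of the germs at infinity does not by itself describe the curve, because one irreducible component may contribute many different germs. To obtain a global statement, we consider the graph whose vertices are the algebraic functions produced by iterated reflection. Such graphs of correspondences appear in the work of Krishnamoorthy \cite{Kri}. Ours has polynomial growth. A theorem of Trofimov \cite{Tro} and Galois theory then yield a polynomial $p$ such that, after applying $p$, all the reflections come from automorphisms of $\C$ or of $\C^*=\C\setminus\{0\}$.

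Section~\ref{sec:main} states the main results. Section~\ref{sec:local} studies the reflections at infinity, and Section~\ref{sec:global} constructs the global group. The theorems are proved in Section~\ref{sec:proofs} and applied in Section~\ref{sec:appl}.

\section{Algebraic nodal curves and discrete groups of reflections}\label{sec:main}

Our first theorem solves the problem of \cite{FNS} for algebraic curves.

\begin{theorem}\label{th:harm}
An algebraic curve $\Gamma$ is harmonic if and only if there is a nonconstant polynomial $p\in\C[z]$ with $p(\Gamma)\subset\cP$. In that case the entire harmonic function $\im\cosh(\pi\sqrt{p(z)})$ vanishes on $\Gamma$.
\end{theorem}

In particular, if an entire harmonic function $u\not\equiv0$ of arbitrary growth vanishes on $\Gamma$, then so does one of finite order.

\begin{example}\label{ex:quartic}
Let $c>0$. The preimage of the parabola $x=y^2/4-1$ under $p(z)=z^2+c$ is the irreducible quartic
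\[
(x^2+1)(y^2-1)=c.
\]
It is therefore harmonic. No nonzero harmonic polynomial vanishes on it, since its leading form $x^2y^2$ cannot divide a form $\im(\alpha z^n)$, $\alpha\neq0$, whose linear factors are distinct.
\end{example}

Theorem~\ref{th:harm} will follow from a result on meromorphic functions, for which we need a list of model geometries.

\begin{definition}\label{def:model}
A \emph{model} is a triple $(X,\Pi,\cG)$ of one of the following types.
\begin{enumerate}
\item[(M0)] $X=\C$, $\Pi(t)=t$, and $\cG$ is generated by $t\mapsto\bar t$.
\item[(M1)] $X=\C$, $\Pi(t)=t^k$ with $k\in\{1,2,3,4,6\}$, and $\cG$ is an infinite discrete group of Euclidean isometries containing $t\mapsto e^{2\pi\ii/k}t$.
\item[(M2)] $X=\C^*$, $\Pi(t)=t+1/t$, and $\cG$ is an infinite discrete group of conformal and anticonformal automorphisms of $\C^*$ containing $t\mapsto1/t$.
\end{enumerate}
A \emph{mirror} is a nonempty fixed point set of an anticonformal element of $\cG$, and $\Mir\cG$ is the union of all mirrors. A meromorphic function $\Phi$ on $X$ is \emph{$\cG$-symmetric} if $\Phi\circ g=\Phi$ for conformal $g\in\cG$ and $\Phi\circ g=\overline\Phi$ for anticonformal $g\in\cG$.
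\end{definition}

\begin{theorem}\label{th:mero}
Let $\Gamma$ be an algebraic curve and let $a$ be a transcendental meromorphic function on $\C$. Then $a$ is real on $\Gamma$ if and only if there are a model $(X,\Pi,\cG)$, a nonconstant polynomial $p$ and a meromorphic function $F$ on $\C$ such that
\begin{equation}\label{eq:structure}
a=F\circ p,\qquad F\circ\Pi\ \text{ is $\cG$-symmetric},\qquad p(\Gamma)\subset\Pi(\Mir\cG).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:exist}
Every model that has a mirror admits a nonconstant $F$ with $F\circ\Pi$ symmetric. Indeed, the conformal elements of $\cG$ act properly discontinuously. Their quotient is a Riemann surface, so they leave invariant a nonconstant meromorphic function $\Phi_0$. Take an anticonformal $g\in\cG$ and put $\Phi_1=\overline{\Phi_0\circ g}$. Both $\Phi_0+\Phi_1$ and $\ii(\Phi_0-\Phi_1)$ are $\cG$-symmetric, and at least one is nonconstant. It factors through $\Pi$ because $\cG$ contains the deck group of $\Pi$.
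\end{remark}

\section{Intersection at infinity and the group of reflections}\label{sec:local}

For a meromorphic function $f$, write $f^*(w)=\overline{f(\bar w)}$. Set
\[
Q(z,w)=P\Big(\frac{z+w}2,\frac{z-w}{2\ii}\Big),\qquad V=\{(z,w)\in\C^2;\ Q(z,w)=0\}.
\]
If $\overline Q$ denotes $Q$ with conjugated coefficients, then
\begin{equation}\label{eq:sym}
\overline Q(z,w)=Q(w,z),
\end{equation}
so $V$ is invariant under $(z,w)\mapsto(\bar w,\bar z)$. A real irreducible polynomial that vanishes on an arc is irreducible over $\C$. Hence every component of $V$ contains an arc of points $(z,\bar z)$, and no component is a line $z=\mathrm{const}$ or $w=\mathrm{const}$. If a meromorphic function $a$ is real on one such arc in each component, the identity theorem gives
\begin{equation}\label{eq:sep}
a(z)=a^*(w)\qquad\text{for all }(z,w)\in V.
\end{equation}
In particular $a$ is then real on all of $\Gamma$.

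In this section and the next, $a$ is a transcendental meromorphic function that is real on $\Gamma$, and $d=\deg P$.

\begin{lemma}\label{lem:branches}
The polynomial $Q$ has degree $d$ and a constant leading coefficient in each of the variables $z$ and $w$. Its roots $w_1,\dots,w_d$ satisfy $w_j=\lambda_jz(1+o(1))$ as $z\to\infty$, with $\lambda_j\neq0$.
\end{lemma}

\begin{proof}
Suppose that the leading coefficient in $w$ vanishes at $z_0$. Then $V$ has a branch on which $z\to z_0$ and $w\to\infty$, and this branch covers a punctured neighbourhood of $w=\infty$. By \eqref{eq:sep}, $a^*$ has a limit in the Riemann sphere at infinity, so it is rational. This is a contradiction. By \eqref{eq:sym}, the leading coefficient in $z$ is constant as well.

It follows that each root has a Puiseux expansion $w_j=\lambda_jz^{\tau}(1+o(1))$ with $\tau=\tau_j>0$. If some exponent differs from $1$, the symmetry of $V$ provides a root with $\tau>1$. For this root put
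\[
h(\zeta)=a(e^\zeta),\qquad \psi(\zeta)=\overline{\log w_j(e^\zeta)}=\tau\bar\zeta+c+o(1)\quad(\re\zeta\to+\infty).
\]
By \eqref{eq:sep}, $h\circ\psi=\bar h$. Fix $1<\tau_0<\tau$. If $\re\zeta$ is large, then $\re\psi(\zeta)\geq\re\zeta$, and $\psi$ maps the closed disc of radius $r\le2\pi$ about $\zeta$ over the closed disc of radius $\tau_0r$ about $\psi(\zeta)$. For such a $\zeta$ and each $n$ we therefore find $\zeta_n$ with
\[
\psi^n(\zeta_n)=\psi^n(\zeta)+2\pi\ii,\qquad 0<|\zeta_n-\zeta|\le2\pi\tau_0^{-n}.
\]
Since $h$ has period $2\pi\ii$, we get $h(\zeta_n)=h(\zeta)$ for all $n$. Thus $h$ is constant, which is absurd. So all exponents equal $1$. As all roots are $O(z)$, the degree of $Q$ in $w$ is its total degree $d$.
\end{proof}

Choose $m$ so that, with $z=s^m$, all the $w_j$ are meromorphic germs at $s=\infty$. By Lemma~\ref{lem:branches} there are invertible antiholomorphic germs $\sigma_1,\dots,\sigma_d$ fixing $\infty$ such that
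\begin{equation}\label{eq:sigma}
\sigma_j(s)^m=\overline{w_j(s)}.
\end{equation}
They are the branches of the Schwarz reflection in $\Gamma$. Let $G$ be the group of germs that they generate, and let $G^+$ be its subgroup of holomorphic elements, which has index two. The function $A(s)=a(s^m)$ satisfies $A\circ\sigma_j=\overline A$ by \eqref{eq:sep}. Hence
\begin{equation}\label{eq:invariance}
A\circ g=A\quad(g\in G^+),\qquad A\circ g=\overline A\quad(g\in G\setminus G^+).
\end{equation}
The next proposition plays the role that the rationality of the angle plays in \cite{CDLZ}.

\begin{proposition}\label{prop:abelian}
The group $G$ has a finitely generated abelian subgroup of finite index.
\end{proposition}

\begin{proof}
Subgroups of finite index in $G$ are finitely generated, because $G$ is. Each $g\in G^+$ has the form $g(s)=\mu(g)s+O(1)$, and $\mu:G^+\to\C^*$ is a homomorphism. Let $G_1$ be its kernel. If $G_1$ is trivial, then $G^+$ is abelian and we are done.

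Assume that $G_1$ is not trivial. Let $\nu\geq1$ be the largest integer such that every $\delta\in G_1$ can be written as
\[
\delta(s)=s\big(1+\beta(\delta)s^{-\nu}+O(s^{-\nu-1})\big).
\]
Then $\beta:G_1\to(\C,+)$ is a nonzero homomorphism. Fix $\gamma\in G_1$ with $\beta(\gamma)\neq0$. In the coordinate $v=s^\nu/(\nu\beta(\gamma))$ on a sector,
\begin{equation}\label{eq:delta}
\delta(v)=v+\frac{\beta(\delta)}{\beta(\gamma)}+O(|v|^{-1/\nu}).
\end{equation}
We recall the Fatou coordinate of $\gamma$; see \cite[\S10]{Mil}. It is a univalent function $\xi$ on a half-plane $\re v>C$ such that $\xi\circ\gamma=\xi+1$, $\xi'(v)\to1$ as $\re v\to+\infty$, and the integer translates of its image cover $\C$. Since $A\circ\gamma=A$, we have $A=B\circ\xi$ with a nonconstant meromorphic function $B$ on $\C$ of period $1$.

Take $\delta\in G_1$ and a point $v_0$ in the half-plane. Put $v_n=\gamma^n(v_0)$, so that $\re v_n\to+\infty$, and for large $n$ put $\xi_n=\xi(\delta(v_n))-n$. By \eqref{eq:invariance} and \eqref{eq:delta},
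\begin{equation}\label{eq:limit}
B(\xi_n)=B(\xi(v_0)),\qquad \xi_n\to\xi(v_0)+\frac{\beta(\delta)}{\beta(\gamma)}.
\end{equation}
As $v_0$ is arbitrary, $\beta(\delta)/\beta(\gamma)$ is a period of $B$. Hence $\Lambda=\beta(G_1)$ is a discrete subgroup of $\C$.

If $\beta(\delta)=0$, then \eqref{eq:limit} gives $\xi_n=\xi(v_0)$ for large $n$, since the level sets of $B$ are discrete. Thus $\delta$ has fixed points $v_n\to\infty$, and $\delta$ is the identity. So $G_1\cong\Lambda$ is abelian.

Finally, $\beta(g^{-1}\delta g)=\mu(g)^{-\nu}\beta(\delta)$ for $g\in G^+$. Multiplication by $\mu(g)^{-\nu}$ therefore maps $\Lambda$ onto itself, and it permutes the finitely many shortest nonzero vectors of $\Lambda$. Hence $\mu(G^+)$ is finite, and $G_1$ has finite index in $G$.
\end{proof}

\section{Polynomial growth and the passage to a global group}\label{sec:global}

The goal of this section is the following statement.

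\begin{proposition}\label{prop:global}
There are a nonconstant polynomial $p$, a meromorphic function $F$ on $\C$, a smooth connected affine curve $X$, a finite Galois branched covering $\Pi:X\to\C$, and a group $\cG$ of conformal and anticonformal algebraic automorphisms of $X$ containing the deck group of $\Pi$, such that \eqref{eq:structure} holds. Moreover, either $\cG$ is infinite, or $\Pi$ is an isomorphism and $\cG$ is generated by an anticonformal involution.
\end{proposition}

Here mirrors and symmetric functions are understood as in Definition~\ref{def:model}. We need the following part of Trofimov's theorem. A graph has \emph{polynomial growth} if the number of vertices within distance $n$ of a given vertex is bounded by a polynomial in $n$.

\begin{lemma}[{\cite[Theorem 1]{Tro}}]\label{lem:trofimov}
Let $\sY$ be a connected, locally finite, vertex-transitive graph of polynomial growth. Then its vertex set has an $\Aut(\sY)$-invariant partition into finite blocks such that, in the automorphism group of the quotient graph, the stabilizer of a block is finite.
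\end{lemma}

We now construct the graph. The group $G$ acts from the right on the field of meromorphic germs at $s=\infty$ by
\[
f^g=f\circ g\quad(g\in G^+),\qquad f^g=\overline{f\circ g}\quad(g\in G\setminus G^+).
\]
These field automorphisms are $\C$-linear and antilinear, respectively. We regard $z=s^m$ as an element of this field and set
\[
\cZ^+=\{z^g;\ g\in G^+\},\qquad \cZ^-=\{z^g;\ g\in G\setminus G^+\}.
\]
By \eqref{eq:invariance} we have the identities of germs
\begin{equation}\label{eq:onvertices}
a(f)=a(z)\quad(f\in\cZ^+),\qquad a^*(f)=a(z)\quad(f\in\cZ^-).
\end{equation}
Let $\sY$ be the graph on the disjoint union of $\cZ^+$ and $\cZ^-$ in which $f\in\cZ^+$ and $f'\in\cZ^-$ are adjacent when $Q(f,f')=0$. Let $L$ be the field generated over $\C$ by $\cZ^+\cup\cZ^-$. Let $H^+$ be the group of $\C$-linear automorphisms of $L$ that map each of $\cZ^\pm$ onto itself. Let $H$ consist of $H^+$ and the antilinear automorphisms that interchange $\cZ^+$ and $\cZ^-$. By \eqref{eq:sym}, $H$ acts on $\sY$ by graph automorphisms. Every element of $G$ induces an element of $H$.

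\begin{lemma}\label{lem:graph}
The following assertions hold.
\begin{enumerate}
\item[(i)] $\sY$ is connected, locally finite, vertex-transitive and of polynomial growth.
\item[(ii)] The integral closure $R$ of $\C[z]$ in $L$ contains $\cZ^\pm$ and is $H$-invariant.
\item[(iii)] $L/\C(z)$ is a Galois extension, and $H_0=\Gal(L/\C(z))$ is contained in $H^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ is transitive on the vertices. By \eqref{eq:sigma}, $z^{\sigma_j}=w_j$, so the neighbours of $z\in\cZ^+$ are all the $d$ roots of $Q(z,\cdot)$. Applying $g$, we see that the neighbours of $z^g$ are the vertices $z^{\sigma_jg}$. In particular, all roots of $Q(f,\cdot)$ lie in $\cZ^-$ when $f\in\cZ^+$, and all roots of $Q(\cdot,f)$ lie in $\cZ^+$ when $f\in\cZ^-$.

Since the $\sigma_j$ generate $G$, the graph is connected. Its ball of radius $n$ about $z$ consists of vertices $z^g$ with $g$ of word length at most $n$. The number of such $g$ grows polynomially by Proposition~\ref{prop:abelian}. This proves (i).

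By Lemma~\ref{lem:branches}, if $f$ and $f'$ are adjacent, then $f'$ is integral over $\C[f]$. By connectedness, all the rings $\C[f]$, with $f$ a vertex, have the same integral closure in $L$. This proves (ii).

Let $\iota$ be an embedding of $L$ over $\C(z)$ into an algebraic closure of $L$. Using the statement about roots and induction on $n$, we find that $\iota$ maps the ball of radius $n$ about $z$ into itself, preserving the type of each vertex. The ball is finite and $\iota$ is injective, so $\iota$ permutes it. This proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Apply Lemma~\ref{lem:trofimov} to $\sY$, and let $N$ be the group of those elements of $H^+$ that map every block to itself. The group $H_0$ fixes the block containing $z$. Hence
\begin{equation}\label{eq:N}
N\subset H^+\text{ is normal in }H,\qquad \text{the orbit }z^N\text{ is finite},\qquad [H_0:H_0\cap N]<\infty.
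\end{equation}
Steps 1--4 use only these properties of $N$.

\smallskip\noindent\emph{Step 1: the polynomial.}
Let $M\subset L$ be the fixed field of $N$. It is $H$-invariant. Since $N$ is normal and $H_0$ fixes $z$, the finite set $z^N\subset\cZ^+$ is invariant under both $N$ and $H_0$. So the coefficients of
\begin{equation}\label{eq:orbitpoly}
\prod_{f\in z^N}(T-f)
\end{equation}
belong to $M\cap\C(z)\cap R=M\cap\C[z]$. They are not all constant, because $z$ is a root. By L\"uroth's theorem in the form due to E.~Noether \cite[Chapter 1]{Sch}, a field between $\C$ and $\C(z)$ that contains a nonconstant polynomial is generated by a polynomial. Thus
\[
M\cap\C(z)=\C(p),\qquad p\in\C[z]\setminus\C.
\]

The polynomial $p(T)-p(z)$ is irreducible over $\C(p)$, so it divides \eqref{eq:orbitpoly}. All its roots therefore lie in $\cZ^+$. By \eqref{eq:onvertices}, $a$ is constant on the fibres of $p$ near infinity. Let $F(\zeta)$ be the mean of $a$ over $p^{-1}(\zeta)$. This is a meromorphic function on $\C$, and $a=F\circ p$ near infinity, hence everywhere.

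\smallskip\noindent\emph{Step 2: the curve.}
By \eqref{eq:N}, $H_0$ acts on $M$ through a finite group $D$. The fixed field of $D$ is $M\cap\C(z)=\C(p)$. So $M/\C(p)$ is a finite Galois extension with group $D$. Let $\overline X$ be the compact Riemann surface with function field $M$, let $\Pi$ be the function on $\overline X$ given by $p$, and put $X=\overline X\setminus\Pi^{-1}(\infty)$. Then $\Pi:X\to\C$ is a Galois branched covering with deck group $D$.

The coordinate ring of $X$ is the integral closure of $\C[p]$ in $M$. Since $z$ is integral over $\C[p]$, this ring is $M\cap R$, and it is $H$-invariant by Lemma~\ref{lem:graph}(ii). Hence each $h\in H$ induces an automorphism $h_X$ of $X$. For $f\in M$, viewed as a function on $X$, we have $f^h=f\circ h_X$ if $h\in H^+$, and $f^h=\overline{f\circ h_X}$ otherwise. Accordingly, $h_X$ is conformal or anticonformal. Let $\cG=\{h_X;\ h\in H\}$. It contains $D$.

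\smallskip\noindent\emph{Step 3: symmetry of $F\circ\Pi$.}
The elements of $M$ are meromorphic germs at $s=\infty$. This inclusion is the pullback by a nonconstant holomorphic map $\chi$ from a punctured neighbourhood of $s=\infty$ to $X$. In particular $\Pi\circ\chi=p(z)$, and
\begin{equation}\label{eq:chi}
\Pi\circ h_X\circ\chi=p(z^h)\quad(h\in H^+),\qquad
\overline{\Pi\circ h_X\circ\chi}=p^*(z^h)\quad(h\in H\setminus H^+).
\end{equation}
Put $\Phi=F\circ\Pi$. We apply $F$ to the first identity and $F^*$ to the second, and use \eqref{eq:onvertices}. This gives $\Phi\circ h_X\circ\chi=\Phi\circ\chi$ in the first case and $\overline{\Phi\circ h_X\circ\chi}=\Phi\circ\chi$ in the second. Since $\chi$ is open, $\Phi$ is $\cG$-symmetric.

\smallskip\noindent\emph{Step 4: the mirrors.}
Let $g_j\in\cG$ be the anticonformal automorphism induced by $\sigma_j$. The set
\[
W_j=\big\{\big(\Pi(t),\overline{\Pi(g_jt)}\big);\ t\in X\big\}
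\]
is a closed algebraic curve in $\C^2$, because $\Pi$ is proper. By \eqref{eq:chi}, the map $(z,w)\mapsto(p(z),p^*(w))$ sends the branch $w=w_j$ into $W_j$. It therefore sends the whole component of $V$ containing this branch into $W_j$. Every component of $V$ contains one of these branches.

Now let $z_0\in\Gamma$. Then $(z_0,\bar z_0)\in V$, so $p(z_0)=\Pi(t)=\Pi(g_jt)$ for some $j$ and some $t\in X$. The group $D$ is transitive on the fibres of $\Pi$, so $\delta g_jt=t$ for some $\delta\in D$. Hence $t\in\Mir\cG$. This completes the proof of \eqref{eq:structure}.

\smallskip\noindent\emph{Step 5: the finite case.}
Suppose that $\cG$ is finite. Then $M$ is a finite extension of the fixed field of $H^+$. So $z$ is algebraic over that field and has a finite $H^+$-orbit. Thus \eqref{eq:N} holds with $N=H^+$, and we repeat Steps 1--4 with this choice. The new field $M$ lies in $\C(z)$, so $\Pi$ is an isomorphism. The new group $\cG$ consists of the identity and one anticonformal element.
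\end{proof}

\section{Proofs of the theorems in Section~\ref{sec:main}}\label{sec:proofs}

We may compose $p$ and $\Pi$ with the same affine map of $\C$, changing $F$ accordingly, and we may change the coordinate on $X$. Neither operation affects \eqref{eq:structure}.

\subsection{Proof of Theorem~\ref{th:mero}}

A $\cG$-symmetric function is real or infinite on every mirror. So \eqref{eq:structure} implies that $a$ is real on $\Gamma$.

Conversely, let $a$ be real on $\Gamma$, and take the objects of Proposition~\ref{prop:global}. We have to bring $(X,\Pi,\cG)$ to one of the forms in Definition~\ref{def:model}. An anticonformal involution of $\C$ is the reflection in a line, so the finite case gives (M0).

Let $\cG$ be infinite. A compact Riemann surface of genus $\mathrm g$ with $n$ punctures has a finite automorphism group when $2\mathrm g-2+n>0$. Since $X$ has at least one puncture, it is $\C$ or $\C^*$. The function $\Phi=F\circ\Pi$ is nonconstant, so the orbits of the conformal subgroup of $\cG$ have no accumulation point in $X$.

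\smallskip\noindent{\bf Case 1.} $X=\C$.
A map $t\mapsto\alpha t+c$ with $|\alpha|\neq1$ generates orbits that accumulate at its fixed point. Hence the conformal elements of $\cG$ are isometries. So are the anticonformal ones, as one sees by squaring. If conformal elements tend to the identity, they eventually fix two given points and so equal the identity. Thus $\cG$ is discrete. Being infinite, it contains a nontrivial translation, and its rotations have order $1,2,3,4$ or $6$. The deck group is a cyclic group of rotations about a point, which we take as the origin. Then $\Pi$ is an affine function of $t^k$, and we obtain (M1).

\smallskip\noindent{\bf Case 2.} $X=\C^*$.
The conformal automorphisms are the maps $t\mapsto ct^{\pm1}$, and $\cG$ is discrete as in Case~1. The quotient by the deck group has one puncture. So this group is generated by a rotation of some order $k$ and a map $t\mapsto c/t$. The rotations of order dividing $k$ form a normal subgroup of $\cG$. We pass to the quotient by it, that is, to the coordinate $t^k$. The function $\Pi$ descends, $\cG$ descends to an infinite discrete group, and mirrors are mapped into mirrors. After rescaling, the deck group is generated by $t\mapsto1/t$ and $\Pi$ is an affine function of $t+1/t$. This gives (M2). \qed

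\subsection{Proof of Theorem~\ref{th:harm}}

We have $\im\cosh\pi t=\sinh(\pi\re t)\sin(\pi\im t)$. By \eqref{eq:P}, the condition $p(\Gamma)\subset\cP$ is therefore sufficient.

Let $\Gamma$ be harmonic. Taking the real or the imaginary part, we may assume that $u$ is real-valued. Then $u=\im a$, where $a$ is a nonconstant entire function that is real on $\Gamma$. If $a$ is a polynomial, we take $p=a$. Otherwise we apply Theorem~\ref{th:mero}. Since $p$ is surjective, $F$ is entire, and $\Phi=F\circ\Pi$ is holomorphic and nonconstant on $X$.

In type (M0) we have $p(\Gamma)\subset\R\subset\cP$. In type (M2) the group contains a map $t\mapsto ct$ with $|c|\neq1$, so $\Phi$ is bounded, which is impossible. For the same reason, in type (M1) the translations in $\cG$ form a cyclic group. After rotating and rescaling $t$, we may assume that this group is generated by $t\mapsto t+4\ii$.

The linear part of each element of $\cG$ preserves $4\ii\Z$. Hence $k\in\{1,2\}$, and every mirror is a horizontal or a vertical line. The product of the reflections in two parallel mirrors is a translation by twice their distance. So there is at most one vertical mirror, and the distances between horizontal mirrors are even integers.

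If $k=2$, the set of mirrors is invariant under $t\mapsto-t$, and it follows that
\begin{equation}\label{eq:mirrors}
\Mir\cG\subset\{\im t\in\Z\}\cup\{\re t=0\}.
\end{equation}
By \eqref{eq:structure} and \eqref{eq:P}, $p(\Gamma)\subset\cP$. If $k=1$, we obtain \eqref{eq:mirrors} by translating $t$ and $p$. Then the polynomial $p^2$ maps $\Gamma$ into $\cP$. \qed

\section{Applications to uniqueness sets and conformal maps}\label{sec:appl}

\subsection{Uniqueness sets for entire harmonic functions}

Entire harmonic functions are determined by their values on $\Gamma$ exactly when $\Gamma$ is not harmonic. Theorem~\ref{th:harm} gives conditions for this that can be read from the equation of $\Gamma$. The first is a counterpart at infinity of the irrational angle theorem of \cite{CDLZ}.

\begin{corollary}\label{cor:unique}
Let $\Gamma=\{P=0\}$ be a harmonic algebraic curve.
\begin{enumerate}
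\item[(i)] The leading form of $P$ is a product of real linear forms, and the angles between the corresponding lines are rational multiples of $\pi$.
\item[(ii)] If $\Gamma$ is irreducible, then $P$ divides a nonzero harmonic polynomial, or a nonconstant polynomial in $z$ maps $\Gamma$ into a parabola.
\item[(iii)] If $\Gamma$ is irreducible and of odd degree, then $P$ divides a nonzero harmonic polynomial.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $p(z)=\alpha z^n+\cdots$ from Theorem~\ref{th:harm}. By Baire's theorem, each component of $\Gamma$ has an arc that $p$ maps into the real axis or into one parabola $|\im\sqrt\zeta|=\ell$. Put $\ell=0$ in the first case. On the corresponding component of $V$ we then have
\begin{equation}\label{eq:parabola}
\big(p^*(w)-p(z)+4\ell^2\big)^2=-16\ell^2p(z).
\end{equation}
Comparing leading forms, we see that the leading form of each irreducible factor of $P$ divides $(\im\alpha z^n)^2$. This proves (i).

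Let $P$ be irreducible. If $\ell=0$, then $P$ divides $\im p$. If $\ell>0$, then \eqref{eq:parabola} says that $p$ maps all of $\Gamma$ into the parabola. This proves (ii).

For (iii) we may assume that $\ell>0$. By (i), $Q$ has degree $\deg P$ in $w$, so $[\C(V):\C(z)]$ is odd. By \eqref{eq:parabola}, the function field $\C(V)$ contains $\sqrt{p(z)}$. Hence $p=q^2$ for a polynomial $q$. Then $\im q$ equals $\ell$ or $-\ell$ on an arc of $\Gamma$, and $P$ divides $\im q-\ell$ or $\im q+\ell$.
\end{proof}

Example~\ref{ex:quartic} shows that (iii) fails for quartics, as it does for the parabola.

\subsection{Meromorphic continuation of conformal maps}

The conformal map of the interior of an ellipse onto a half-plane extends to a meromorphic function on $\C$, as Schwarz's formula in elliptic functions shows. Suppose that the boundary of a Jordan domain contains an algebraic arc, and that its conformal map onto the upper half-plane extends in this way. Then the extension is real on the arc, so the arc lies on one of the curves in the next statement. Put
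\[
C_k=\{t^k;\ \re t=1\}.
\]
Thus $C_2$ is a parabola and $C_3$ is the Tschirnhausen cubic.

\begin{corollary}\label{cor:conformal}
Let $\Gamma$ be an irreducible algebraic curve. Some nonconstant meromorphic function on $\C$ is real on an arc of $\Gamma$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] a nonconstant rational function is real on $\Gamma$;
\item[(ii)] a nonconstant polynomial maps an arc of $\Gamma$ into a noncircular ellipse or into one of the curves $C_2$, $C_3$, $C_4$, $C_6$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that such a function exists. By \eqref{eq:sep} it is real on $\Gamma$, and we may assume that it is transcendental. By Theorem~\ref{th:mero} and Baire's theorem, $p$ maps an arc of $\Gamma$ into $\Pi(S)$ for a single mirror $S$.

In types (M0) and (M1), $S$ is a line. If $k=1$ or $0\in S$, then $\Pi(S)$ lies on a line and (i) holds. Otherwise $\Pi(S)$ is a complex multiple of $C_k$, and (ii) holds.

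In type (M2), $S$ is a circle $|t|=r$ or the fixed set of $t\mapsto c\bar t$ with $|c|=1$. The image of the circle is a real segment if $r=1$, and a noncircular ellipse otherwise. In the remaining case, conjugation by $t\mapsto1/t$ shows that $\cG$ also contains $t\mapsto\bar t/c$, and hence the rotation by $c^2$. By discreteness, $c^n=1$ for some $n\ge1$. Then $t^n+t^{-n}$ is real on $S$. It is a polynomial in $\Pi(t)$, so (i) holds.

Conversely, let $k\in\{2,3,4,6\}$. The rotation by $2\pi/k$ and the reflection in $\re t=1$ generate an infinite discrete group. For $k=2$ it consists of maps $\pm t+c$ and $\pm\bar t+c$ with $c\in2\Z$. For $k=3,4,6$ it preserves the tiling by regular $k$-gons of inradius $1$, one of which is centred at the origin and has a side on $\re t=1$. After a similarity, a noncircular ellipse is the image of a circle $|t|=r>1$ under $t+1/t$. The maps $t\mapsto1/t$ and $t\mapsto r^2/\bar t$ also generate an infinite discrete group. In each case Remark~\ref{rem:exist} provides a nonconstant $F$ that is real on the model curve, and $F\circ p$ is real on the given arc.
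\end{proof}

\begin{remark}
Algebraicity of $\Gamma$ makes the graph $\sY$ locally finite, and the separated form \eqref{eq:sep} is particular to the Laplace equation in the plane. We make no claim here about transcendental curves, the Helmholtz equation, or higher dimensions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CDLZ} X. Cao, H. Diao, H. Liu and J. Zou, \emph{On nodal and generalized singular structures of Laplacian eigenfunctions and applications to inverse scattering problems}, arXiv preprint, February 2019.

\bibitem{Fla} L. Flatto, \emph{A theorem on level curves of harmonic functions}, J. London Math. Soc. (2) \textbf{1} (1969), 470--472.

\bibitem{FNS} L. Flatto, D. J. Newman and H. S. Shapiro, \emph{The level curves of harmonic functions}, Trans. Amer. Math. Soc. \textbf{123} (1966), 425--436.

\bibitem{FM} M. D. Fried and R. E. MacRae, \emph{On curves with separated variables}, Math. Ann. \textbf{180} (1969), 220--226.

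\bibitem{KL} D. Khavinson and E. Lundberg, \emph{Linear Holomorphic Partial Differential Equations and Classical Potential Theory}, Math. Surveys Monogr. 232, Amer. Math. Soc., 2018.

\bibitem{KS} D. Khavinson and H. S. Shapiro, \emph{Dirichlet's problem when the data is an entire function}, Bull. London Math. Soc. \textbf{24} (1992), 456--468.

\bibitem{Kri} R. Krishnamoorthy, \emph{Correspondences without a core}, Algebra Number Theory \textbf{12} (2018), 1173--1214.

\bibitem{Lun} E. Lundberg, \emph{Dirichlet's problem and complex lightning bolts}, Comput. Methods Funct. Theory \textbf{9} (2009), 111--125.

\bibitem{Lys} S. A. Lysenko, \emph{On the functional equation $f(p(z))=g(q(z))$, where $p$ and $q$ are ``generalized'' polynomials and $f$ and $g$ are meromorphic functions}, Izv. Math. \textbf{60} (1996), 963--984.

\bibitem{Mil} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.

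\bibitem{Nak} I. Nakai, \emph{Separatrices for non solvable dynamics on $\C,0$}, Ann. Inst. Fourier \textbf{44} (1994), 569--599.

\bibitem{RA} H. Render and J. M. Aldaz, \emph{Fischer decompositions for entire functions and the Dirichlet problem for parabolas}, arXiv:2209.03134.

\bibitem{Sch} A. Schinzel, \emph{Polynomials with Special Regard to Reducibility}, Cambridge Univ. Press, 2000.

\bibitem{SZ} F. Shao and W. Zhan, \emph{Proof of the planar Khavinson--Shapiro conjecture}, arXiv:2608.29909.

\bibitem{Shc} A. A. Shcherbakov, \emph{On the density of an orbit of a pseudogroup of conformal mappings and a generalization of the Hudai-Verenov theorem}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1982), no. 4, 10--15.

\bibitem{Tro} V. I. Trofimov, \emph{Graphs with polynomial growth}, Math. USSR-Sb. \textbf{51} (1985), 405--417.

\end{thebibliography}

\end{document}
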